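\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Gevrey expansions: a short proof]{Gevrey expansions of hypergeometric integrals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro-Jim\'enez, Fern\'andez-Fern\'andez and Granger showed, for a class of irregular hypergeometric systems, that the Gevrey solutions along a coordinate hyperplane are asymptotic expansions of exponential integrals, which can be taken over rapid decay cycles if the parameter is non resonant. We give a short and self-contained proof. The solutions are counted by a recurrence on their Taylor coefficients, with no $D$-module theory, and each rapid decay cycle is given by a single formula.
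\end{abstract}

\maketitle

\section{Introduction.}

The theory of GKZ hypergeometric systems goes back to Gelfand, Graev, Kapranov and Zelevinsky \cite{GGZ,GZK}. Such a system is built from a vector $\gamma\in\CC^d$ and an integer matrix $B=(b(1),\dots,b(n))$ whose columns generate $\ZZ^d$. It is denoted by $M_B(\gamma)$, and its equations for an unknown $f(x_1,\dots,x_n)$ are
\begin{align}
\partial^uf&=\partial^{u'}f &&(u,u'\in\NN^n,\ Bu=Bu'),\label{toric}\\
\sum_{j=1}^n b(j)_k\,x_j\partial_jf&=\gamma_kf &&(k=1,\dots,d).\label{euler}
\end{align}
Adolphson \cite{Ad} considered solutions of the form
\[
I_C(\gamma;x)=\int_C t^{-\gamma}e^{h_x(t)}\,\frac{dt}{t},\qquad
h_x(t)=\sum_{j=1}^n x_jt^{b(j)},
\]
where $dt/t=dt_1\cdots dt_d/(t_1\cdots t_d)$. For non resonant $\gamma$, Esterov and Takeuchi \cite{ET} obtained all holomorphic solutions at a generic point in this way, with $C$ a rapid decay cycle in the sense of Hien \cite{Hien}.

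An irregular system also has divergent solutions. Its slopes along coordinate subspaces were found by Schulze and Walther \cite{SW}. Its Gevrey solutions were described by Fern\'andez-Fern\'andez, in \cite{F10} for generic parameters and in \cite{F19} under weaker hypotheses. The variation of their number with the parameter is studied through characteristic cycles in \cite{BF,Tan}.

Castro-Jim\'enez and Granger \cite{CG} realized the Gevrey solutions as asymptotic expansions of integrals $I_C$ when $d=1$. Together with Fern\'andez-Fern\'andez \cite{CFG}, they then treated the following matrices, to which we restrict ourselves throughout.

\begin{assumption}\label{ass}
The columns indexed by $\sigma=\{1,\dots,d\}$ form an invertible matrix $B_\sigma$. If $\Delta_\sigma$ is the simplex with vertices $0,b(1),\dots,b(d)$, then $b(j)$ is interior to $\Delta_\sigma$ for $d<j<n$, while $b(n)$ lies outside $\Delta_\sigma$ and in the interior of the cone over $\Delta_\sigma$.
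\end{assumption}

Their main result \cite[Thm.~4.3]{CFG} says that, for $\Re(B_\sigma^{-1}\gamma)<0$, the expansions of a fixed set of integrals over products of half-lines span the Gevrey solutions along $Y=\{x_n=0\}$. It also says that the integrals and their expansions continue meromorphically in $\gamma$, compatibly with each other. For all non resonant $\gamma$, rapid decay cycles can be used instead \cite[Thms.~5.3 and 5.7]{CFG}. We prove these statements in Theorems \ref{main} and \ref{main-rd}.

We keep from \cite{CFG} the products of half-lines, which come from \cite[Sec.~4.4]{GG}, the way of tilting them, and the continuation in $\gamma$ by contiguity relations. As in \cite{CFG}, which follows Matsubara-Heo \cite{MH} on this point, linear independence comes from the characters of a finite group. All of this is proved again below. The argument becomes simpler in three places.

First, the upper bound for the number of Gevrey solutions is deduced in \cite{CFG} from Gr\"obner deformations \cite{SST}, the multiplicity formulas of \cite{SW} and the rank theorem of \cite{Ad}. We read it directly from the recurrence satisfied by the Taylor coefficients of a solution. The recurrence itself is standard (compare \cite{BH}); the point is to run it once upwards and once downwards. This also removes the hypothesis, needed in \cite[Sec.~4.4]{CFG} to get a basis after continuation, that $\gamma$ is not rank-jumping.

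Second, we continue the integral in $\gamma$ before expanding it, and we do so up to the boundary $x_n=0$. The expansion is then Taylor's formula, for all parameters at once. Its coefficients need no separate continuation and no development in the other variables.

Third, the rapid decay cycle of \cite{CFG} is a product of Hankel contours, made thinner towards infinity and glued from pieces lying over $2^d$ strata. We retain the idea of thinning, and combine it with the classical regularization $(s+i0)^\lambda$ of Gelfand and Shilov \cite{GS}. After an even ramification, our cycle is $\RR^d$ pushed slightly in the direction $(i,\dots,i)$. The exponent changes by a bounded amount, so the estimate for the half-lines can be reused.

Section \ref{sec-int} introduces the integrals and continues them in $\gamma$. Section \ref{sec-gev} proves the main theorem, using only calculus and elementary complex analysis. Section \ref{sec-rd} treats rapid decay cycles. Resolution of singularities and triangulation appear there, only to match our cycle with Hien's definition.

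\section{Integrals over products of half-lines.}\label{sec-int}

\subsection{Notations.}
We write $\one=(1,\dots,1)$, $|v|=\sum_k v_k$ for $v\in\RR_{\ge0}^d$, $\Gamma(v)=\prod_k\Gamma(v_k)$ and $x'=(x_1,\dots,x_{n-1})$. Inequalities between vectors are coordinatewise, and $0\in\NN$. Put
\[
A=(a(1),\dots,a(n))=B_\sigma^{-1}B,\qquad \beta=B_\sigma^{-1}\gamma,\qquad N=|\det B_\sigma|.
\]
Then $a(1),\dots,a(d)$ is the standard basis $e(1),\dots,e(d)$, and $\ZZ^d$ has index $N$ in $\ZZ A=B_\sigma^{-1}\ZZ^d$. Assumption \ref{ass} says that $a(j)\in\QQ_{>0}^d$ for $j>d$, and that
\[
|a(j)|<1\quad(d<j<n),\qquad \kappa:=|a(n)|>1.
\]
The set
\[
\cP=\{\beta\in\CC^d:\ \beta_k=v_k\text{ for some }k\text{ and some }v\in\NN A\}
\]
is a locally finite union of hyperplanes. It misses $\{\Re\beta<0\}$, and if $\beta\notin\cP$ then $\beta-v\notin\cP$ for all $v\in\NN A$.

Fix any point $x^0\in Y$ with $x^0_1\cdots x^0_d\ne0$, and fix arguments of $x^0_1,\dots,x^0_d$. A \emph{formal solution} along $Y$ at $x^0$ is a series $\sum_m f_m(x')x_n^m$ satisfying \eqref{toric} and \eqref{euler}, with all $f_m$ holomorphic on one neighbourhood of $(x^0)'$. It is \emph{Gevrey} of order $\tau$ if $\sum_m f_m(x')x_n^m/m!^{\tau-1}$ converges near $x^0$.

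\subsection{The cycles and a change of variables.}
For $p\in\ZZ^d$ and $\delta\in(-\frac12,\frac12)^d$, define $\theta\in\RR^d$ by
\begin{equation}\label{theta}
\arg x_k^0+\pair{\theta,b(k)}=(1+2p_k+\delta_k)\pi\qquad(k\in\sigma).
\end{equation}
Let $C_{p,\delta}$ be the cycle $\arg t=\theta$ in the universal covering of $(\CC^*)^d$, oriented by $(|t_1|,\dots,|t_d|)$, and let $I_{p,\delta}=I_{C_{p,\delta}}$. We parametrize it by
\begin{equation}\label{change}
\log t=i\theta+{}^tB_\sigma^{-1}\log r,\qquad r\in\RR_{>0}^d.
\end{equation}
Then $t^\alpha=e^{i\pair{\theta,\alpha}}r^{B_\sigma^{-1}\alpha}$ for every $\alpha\in\CC^d$. With $z_j=e^{i\pair{\theta,b(j)}}x_j$ we get
\begin{equation}\label{IF}
I_{p,\delta}(\gamma;x)=N^{-1}e^{-i\pair{\theta,\gamma}}F(\beta;z),
\end{equation}
where
\[
F(\beta;z)=\int_{\RR_{>0}^d}r^{-\beta}e^{g(z;r)}\,\frac{dr}{r},\qquad g(z;r)=\sum_{j=1}^nz_jr^{a(j)}.
\]
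We study $F$ on the set
\[
Z=\{z\in\CC^n:\ \Re z_k<0\text{ for }k\in\sigma,\ \Re z_n\le0\}.
\]
In the variables $x$, the interior $Z^\circ$ becomes a product $V_{p,\delta}\times S_{p,\delta}$. Here $V_{p,\delta}$ is the product of $d$ half-planes and $\CC^{n-d-1}$, and it contains $(x^0)'$ by \eqref{theta}. The factor $S_{p,\delta}$ is an open sector of opening $\pi$ in the $x_n$-plane.

\begin{lemma}\label{sector}
Given $p$ and an open half-line from the origin of $\CC$, there is a $\delta$ such that $S_{p,\delta}$ contains this half-line.
\end{lemma}

\begin{proof}
We need $\cos(\arg x_n+\pair{\theta,b(n)})<0$ on the half-line. By \eqref{theta}, $\pair{\theta,b(n)}$ is a constant plus $\pi\pair{\delta,a(n)}$. As $\delta$ varies, it fills an open interval of length $\pi\kappa>\pi$.
\end{proof}

\subsection{Convergence and analytic continuation.}
For $\Omega\subset\CC^d$ open, let $\cA(\Omega)$ be the space of continuous functions on $\Omega\times Z$ that are holomorphic on $\Omega\times Z^\circ$. Their restrictions to $z_n=0$ are holomorphic too, being locally uniform limits of holomorphic functions.

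\begin{lemma}\label{cont}
The integral $F$ converges absolutely for $\Re\beta<0$ and $z\in Z$. It continues meromorphically to $\beta\in\CC^d$, and the continuation belongs to $\cA(\CC^d\setminus\cP)$. For $\beta\notin\cP$ and $z\in Z^\circ$,
\begin{align}
\partial_z^uF(\beta;z)&=F(\beta-Au;z)&&(u\in\NN^n),\label{der}\\
\beta_kF(\beta;z)&=\sum_{j=1}^na(j)_k\,z_j\,F(\beta-a(j);z)&&(k\in\sigma).\label{contig}
\end{align}
\end{lemma}

\begin{proof}
For $d<j<n$ we have $r^{a(j)}\le|r|^{|a(j)|}$, which is $o(|r|)$ at infinity. Also $\Re(z_nr^{a(n)})\le0$. Hence, on each compact subset of $Z$, there are constants $c,K>0$ with
\begin{equation}\label{bound}
|e^{g(z;r)}|\le Ke^{-c|r|}\qquad(r\in\RR_{\ge0}^d).
\end{equation}
This gives convergence, $F\in\cA(\{\Re\beta<0\})$, and \eqref{der} for $\Re\beta<0$. In the same range, the integral of $r_k\partial_{r_k}(r^{-\beta}e^g)$ against $dr/r$ vanishes, which is \eqref{contig}.

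Let $\Omega_\rho=\{\Re\beta<\rho\}$, and let $\mu$ be the least positive entry of $A$. Suppose that $\Pi(\beta)F$ extends to an element of $\cA(\Omega_\rho)$, where $\Pi$ is a product of factors $\beta_l-v_l$ with $l\in\sigma$ and $v\in\NN A$. This holds for $\rho=0$ and $\Pi=1$. The columns that actually occur in the $k$-th relation \eqref{contig} satisfy $a(j)\ge\mu e(k)$. So that relation gives the same statement on $\Omega_{\rho+\mu e(k)}$, with $\Pi$ replaced by $\beta_k\prod_j\Pi(\beta-a(j))$. The domains reached in this way exhaust $\CC^d$. The two identities persist by analytic continuation.
\end{proof}

From now on, $F$ and $I_{p,\delta}$ denote the continued functions. By \eqref{IF} and \eqref{der},
\begin{equation}\label{derI}
\partial^uI_{p,\delta}(\gamma;x)=I_{p,\delta}(\gamma-Bu;x).
\end{equation}
Thus $I_{p,\delta}$ satisfies \eqref{toric}. Multiplying the system \eqref{contig} by $B_\sigma$ shows that it satisfies \eqref{euler}.

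\begin{remark}
In \cite{CFG}, $\theta$ is computed from the variable point $x$ instead of $x^0$. Locally this gives the same function: by \eqref{euler}, the right side of \eqref{IF} has zero derivative in $\theta$ when $x$ is fixed.
\end{remark}

\section{Asymptotic expansions and Gevrey solutions.}\label{sec-gev}

\begin{theorem}\label{main}
Let $B$ satisfy Assumption \ref{ass}, and let $\beta=B_\sigma^{-1}\gamma$.
\begin{enumerate}
\item For $\Re\beta<0$, each integral $I_{p,\delta}(\gamma;x)$ converges on $V_{p,\delta}\times S_{p,\delta}$. It continues meromorphically to $\gamma\in\CC^d$, with polar set $\{\beta\in\cP\}$. Off this set, it is a holomorphic solution of $M_B(\gamma)$.
\item For every $\beta\notin\cP$, as $x_n\to0$ in $S_{p,\delta}$,
\[
I_{p,\delta}(\gamma;x)\ \sim\ \wh I_{p,\delta}(\gamma;x):=\sum_{m\ge0}I_{p,\delta}(\gamma-mb(n);x',0)\,\frac{x_n^m}{m!},
\]
locally uniformly in $x'\in V_{p,\delta}$. The coefficients are meromorphic in $\gamma\in\CC^d$ and holomorphic for $\beta\notin\cP$. The series is a Gevrey solution of order $\kappa$ along $Y$.
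\item Let $p$ run over representatives of $\ZZ^d/{}^tB_\sigma\ZZ^d$, and choose any $\delta=\delta(p)$ for each of them. For every $\beta\notin\cP$, and in particular for $\Re\beta<0$, the $N$ series $\wh I_{p,\delta}$ form a basis of the formal solutions along $Y$ at $x^0$, hence of the Gevrey solutions.
\end{enumerate}
\end{theorem}

By Lemma \ref{sector}, the $\delta(p)$ can be chosen, independently of $\gamma$, so that the $N$ expansions hold on a common sector around any given half-line. The theorem follows from the next three lemmas, in which $\beta\notin\cP$ is fixed.

\subsection{Existence of the expansions.}

\begin{lemma}\label{asy}
The expansion in Theorem \ref{main}(2) holds, and $\wh I_{p,\delta}$ is a Gevrey solution of order $\kappa$.
\end{lemma}

\begin{proof}
We omit $p$ and $\delta$. By \eqref{derI} and Lemma \ref{cont}, every derivative of $I$ extends continuously to $x_n=0$. Taylor's formula on the segment $[0,x_n]$ bounds the difference between $I$ and the first $m$ terms of $\wh I$ by
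\[
\frac{|x_n|^m}{m!}\,\max_{0\le\lambda\le1}|I(\gamma-mb(n);x',\lambda x_n)|.
\]
This proves the expansion. In the same way, $\partial^uI(\gamma)=I(\gamma-Bu)$ has the expansion $\wh I(\gamma-Bu)$, which equals $\partial^u\wh I(\gamma)$ by letting $x_n\to0$ in \eqref{derI}. Asymptotic expansions are unique, so $\wh I$ inherits \eqref{toric} and \eqref{euler} from $I$.

For large $m$, the vector $\alpha=ma(n)-\Re\beta$ is positive. Then \eqref{bound} and Stirling's formula give
\[
|F(\beta-ma(n);z)|\le Kc^{-|\alpha|}\,\Gamma(\alpha)\le K_1^m\,m!^{\kappa},
\]
with $K_1$ locally independent of $z\in Z$. By \eqref{IF}, $\wh I$ is Gevrey of order $\kappa$.
\end{proof}

\subsection{Linear independence.}

\begin{lemma}\label{indep}
The $N$ series in Theorem \ref{main}(3) are linearly independent.
\end{lemma}

\begin{proof}
Their coefficients are holomorphic on the convex set $\bigcap_pV_{p,\delta(p)}$. So a relation $\sum_p\lambda_p\wh I_{p,\delta(p)}=0$ at $x^0$ also holds at $x^1=(x_1^0,\dots,x_d^0,0,\dots,0)$. Euler's integral and continuation in $\beta$ give
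\begin{equation}\label{gamma}
F(\beta;z_1,\dots,z_d,0,\dots,0)=\Gamma(-\beta)\prod_{k\in\sigma}(-z_k)^{\beta_k}.
\end{equation}
At $x^1$ we have $-z_k=|x_k^0|e^{i\pi\delta_k}$. Therefore \eqref{theta}, \eqref{IF} and \eqref{derI} yield, for $u\in\NN^n$ and $v=Au$,
\[
(\partial^u\wh I_{p,\delta})(x^1)=N^{-1}e^{i\pi\pair{\one+2p,\,v-\beta}}\,\Gamma(v-\beta)\prod_{k\in\sigma}(x^0_k)^{\beta_k-v_k}.
\]
Since $\Gamma(v-\beta)$ is finite and nonzero, the relation implies
\[
\sum_p\lambda_p\,e^{-2\pi i\pair{p,\beta}}\,e^{2\pi i\pair{p,v}}=0\qquad(v\in\NN A).
\]
The characters $v\mapsto e^{2\pi i\pair{p,v}}$ of $\NN A$ are pairwise distinct, because the lattice dual to $\ZZ A$ is ${}^tB_\sigma\ZZ^d$. Distinct characters are linearly independent, so all $\lambda_p$ vanish.
\end{proof}

\subsection{The number of formal solutions.}

\begin{lemma}\label{count}
The solutions of $M_B(\gamma)$ in $\CC[[x-x^0]]$ form a space of dimension at most $N$.
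\end{lemma}

\begin{proof}
Let $f$ be a solution. By \eqref{toric}, $(\partial^uf)(x^0)=\varphi(Au)$ for a function $\varphi$ on $\NN A$, and $\varphi$ determines $f$. The equations \eqref{euler} are equivalent to $\sum_ja(j)_kx_j\partial_jf=\beta_kf$. Apply $\partial^u$ and evaluate at $x^0$. Since $x_n^0=0$, we obtain
\begin{equation}\label{rec}
(\beta_k-v_k)\,\varphi(v)=x_k^0\,\varphi(v+e(k))+\sum_{d<j<n}a(j)_k\,x_j^0\,\varphi(v+a(j))
\end{equation}
for all $v\in\NN A$ and $k\in\sigma$.

The group $\ZZ A/\ZZ^d$ is finite, so each class has a representative in $\NN A$. Let $\ell$ be an integer bounding all coordinates of these $N$ representatives. As $\NN^d\subset\NN A$, the set $Q=\ZZ A\cap[\ell,\infty)^d$ lies in $\NN A$. Its subset $Q_0=\ZZ A\cap[\ell,\ell+1)^d$ has $N$ points. It suffices to show that $\varphi=0$ if $\varphi$ vanishes on $Q_0$. We use two inductions, on nonnegative rational numbers with a common denominator.

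\emph{Upwards.} A point of $Q\setminus Q_0$ can be written $v+e(k)$ with $v\in Q$. The other points in \eqref{rec} lie in $Q$ and have a smaller sum of coordinates, because $|a(j)|<1$. Since $x_k^0\ne0$, induction on this sum gives $\varphi=0$ on $Q$.

\emph{Downwards.} For $v\in\NN A$ put $\nu(v)=\sum_k\max(\ell-v_k,0)$. If $\nu(v)=0$, then $v\in Q$. Otherwise choose $k$ with $v_k<\ell$. All points on the right of \eqref{rec} then have smaller $\nu$. Since $\beta_k\ne v_k$, induction on $\nu$ gives $\varphi=0$ on $\NN A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{cont} and \ref{asy} give (2). Formal solutions along $Y$ embed in $\CC[[x-x^0]]$, so Lemmas \ref{indep} and \ref{count} give (3).

Part (1) was proved in Section \ref{sec-int}, except that every $\beta^0\in\cP$ really is a pole. Say $\beta_k^0=v_k$ with $v=Au$, $u\in\NN^n$. The distinguished boundary of a small polydisc centred at $\beta^0$ misses $\cP$, so $\partial_z^uF(\beta;z)$ stays bounded on it as $z\to(-\one,0,\dots,0)$ in $Z^\circ$. If $\beta^0$ were not a pole, the same bound would hold on the polydisc, by the maximum principle. But the limit is $\Gamma(v-\beta)$ by \eqref{der} and \eqref{gamma}, and this is unbounded near $\beta^0$.
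\end{proof}

\section{Rapid decay cycles.}\label{sec-rd}

\subsection{Description of the cycles.}
Let $q_k$ be the least common denominator of the $k$-th row of $A$. Fix $p$, $\delta$ and $x\in V_{p,\delta}\times S_{p,\delta}$, so that $z\in Z^\circ$. Then
\[
P(w)=g(z;w_1^{2q_1},\dots,w_d^{2q_d}):=\sum_{j=1}^nz_j\prod_{k=1}^dw_k^{2q_ka(j)_k}
\]
is a polynomial, even in each variable. Its degree is at most $L=\max_j\sum_k2q_ka(j)_k$. Put
\begin{equation}\label{cycle}
w(s)=s+i\,\varepsilon(s)\one,\qquad\varepsilon(s)=(1+\|s\|^2)^{-L}\qquad(s\in\RR^d),
\end{equation}
where $\|s\|$ is the Euclidean norm.

We define the cycle $\wt C_{p,\delta}\colon s\mapsto t(s)$ by substituting $2q_k\log w_k(s)$ for $\log r_k$ in \eqref{change}, with $0<\arg w_k<\pi$. Its orientation is that of $\RR^d$ times the sign of $\det B_\sigma$. It depends neither on $x$ nor on $\gamma$. We have $h_x(t(s))=P(w(s))$ and, as in \eqref{IF},
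\begin{equation}\label{IG}
I_{\wt C_{p,\delta}}(\gamma;x)=N^{-1}e^{-i\pair{\theta,\gamma}}\int_{w(\RR^d)}\omega,
\end{equation}
where
\[
\omega=e^{P(w)}\prod_{k=1}^d\bigl(2q_kw_k^{-2q_k\beta_k-1}\bigr)\,dw_1\wedge\dots\wedge dw_d.
\]

The gradient of $P$ is $O((1+\|s\|)^{L})$ on the segment from $s$ to $w(s)$. Hence, uniformly in $s\in\RR^d$ and $0\le\lambda\le1$,
\begin{equation}\label{key}
P(s+i\lambda\varepsilon(s)\one)=g(z;r)+O(1),\qquad\text{where } r_k=|s_k|^{2q_k}.
\end{equation}
As $|r|\ge\|s\|^2-d$, the bound \eqref{bound} shows that $e^P=O(e^{-c\|s\|^2})$ at these points. Moreover $\varepsilon(s)\le|w_k(s)|\le1+\|s\|$. So every monomial $w(s)^\alpha$ has at most polynomial growth in $s$, locally uniformly in $\alpha\in\CC^d$. The Jacobian of \eqref{cycle} is bounded. Thus \eqref{IG} converges for all $\gamma$ and is an entire function of $\gamma$.

We recall Hien's definition \cite[Sec.~5.1]{Hien}. Let $X$ be a smooth projective compactification of $(\CC^*)^d$, with normal crossing boundary $E$, on which $h_x$ extends to a morphism to $\PP^1$. Let $\wt X$ be its real oriented blow-up along $E$, with boundary $\wt E$. Where $E=\{y_1\cdots y_l=0\}$, this means passing to polar coordinates in $y_1,\dots,y_l$. A cycle of the pair $(\wt X,\wt E)$, carrying a branch of $t^{-\gamma}e^{h_x}$, has \emph{rapid decay} if this branch is $O(|y_1\cdots y_l|^m)$ for all $m$ near each point of its support in $\wt E$. The estimate is required only on the support in \cite[Sec.~3]{ET}, and on a whole neighbourhood in \cite[Sec.~5.1]{CFG}. We check the stronger condition.

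We use two classical facts. By resolution of singularities \cite{Hi64}, $X$ can be chosen so that finitely many given regular functions on $(\CC^*)^d$ extend to morphisms to $\PP^1$. A compact subanalytic set has a finite triangulation compatible with a given closed subanalytic subset \cite{Hi75}.

\begin{lemma}\label{rd}
For every $\gamma\in\CC^d$, the cycle $\wt C_{p,\delta}$ has rapid decay.
\end{lemma}

\begin{proof}
We have $\Re z_j<0$ for $j\in\sigma\cup\{n\}$, and the other terms of $g$ are $o(|r|)$. By \eqref{key}, both $-\Re h_x$ and $|h_x|$ are therefore comparable to $|r|+r^{a(n)}$ at $t(s)$, for large $\|s\|$. At these points, for some $c_1>0$,
\begin{equation}\label{angle}
\Re h_x\le-c_1|h_x|,\qquad|h_x|\ge c_1\|s\|^2.
\end{equation}
Each $t_k$ is a constant times a Laurent monomial in $w$, because the $b(j)$ generate $\ZZ^d$. So there is an integer $m_0>0$ such that the $2d$ functions $t_k^{\pm1}h_x^{m_0}$ tend to $\infty$ along the cycle. Choose $X$ so that these functions, the $t_k$ and $h_x$ all extend to morphisms to $\PP^1$.

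Let $\xi\in\wt X$ be a limit point of $t(s)$ as $s\to\infty$. Then $h_x(\xi)=\infty$, so $\xi\in\wt E$. Consider a component of $E$ through the image of $\xi$. One of the functions $t_k^{\pm1}$ vanishes on it, whereas $t_k^{\pm1}h_x^{m_0}$ is infinite at $\xi$. Hence $h_x$ has a pole along this component. So $h_x$ is locally a unit times $y_1^{-m_1}\cdots y_l^{-m_l}$, with $m_1,\dots,m_l\ge1$. In particular $h_x/|h_x|$ extends continuously to $\xi$, and \eqref{angle} gives $\Re h_x\le-c_1|h_x|/2$ on a neighbourhood of $\xi$. Since $t^{-\gamma}$ has moderate growth, the required estimate follows.

Finally, the graph of $s\mapsto t(s)\in(\CC^*)^d$ is semi-algebraic. Triangulate its closure in $(\RR^d\cup\{\infty\})\times\wt X$, compatibly with the part over $\infty$. Projecting the oriented $d$-simplices to $\wt X$ presents $\wt C_{p,\delta}$ as a finite chain with boundary in $\wt E$.
\end{proof}

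\subsection{Comparison of the integrals.}

\begin{lemma}\label{compare}
For $\beta\notin\cP$ and $x\in V_{p,\delta}\times S_{p,\delta}$,
\[
I_{\wt C_{p,\delta}}(\gamma;x)=\prod_{k=1}^d\bigl(1-e^{-2\pi iq_k\beta_k}\bigr)\cdot I_{p,\delta}(\gamma;x).
\]
\end{lemma}

\begin{proof}
By analytic continuation, we may assume $\Re\beta<-\one$. Then $\omega$ is a closed form of class $C^1$ on the product of the closed upper half-planes. Pull it back by $(\lambda,s)\mapsto s+i\lambda\varepsilon(s)\one$, and apply Stokes' formula on $[0,1]\times\{\|s\|\le R\}$. By \eqref{key} and \eqref{bound}, the contribution of $\|s\|=R$ tends to $0$ as $R\to\infty$. Hence $\int_{w(\RR^d)}\omega=\int_{\RR^d}\omega$.

The positive orthant contributes $F(\beta;z)$ to the last integral. Since $P$ is even in $w_k$, replacing $w_k>0$ by $e^{i\pi}w_k$ multiplies the coefficient of $\omega$ by $-e^{-2\pi iq_k\beta_k}$. Sum over the orthants, and compare \eqref{IG} with \eqref{IF}.
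\end{proof}

The parameter $\gamma$ is \emph{non resonant} if $\gamma\notin\ZZ^d+\CC\Phi$ for every facet $\Phi$ of the cone $\RR_{\ge0}B$, where $\CC\Phi$ is the linear span \cite[2.9]{GKZ}. The matrix $B_\sigma^{-1}$ maps this cone to the positive orthant. It maps $\ZZ^d$ to $\ZZ A$, whose $k$-th projection is $q_k^{-1}\ZZ$. So $\gamma$ is non resonant exactly when $q_k\beta_k\notin\ZZ$ for all $k$. In that case $\beta\notin\cP$, and the factor in Lemma \ref{compare} is nonzero. Theorem \ref{main} and Lemmas \ref{sector}, \ref{rd} and \ref{compare} now give the following.

\begin{theorem}\label{main-rd}
Let $B$ satisfy Assumption \ref{ass}, and let $\gamma\in\CC^d$ be non resonant. Take $N$ pairs $(p,\delta)$ as in Theorem \ref{main}(3). The integrals over the rapid decay cycles $\wt C_{p,\delta}$ are holomorphic solutions of $M_B(\gamma)$, and their asymptotic expansions form a basis of the Gevrey solutions along $x_n=0$ at $x^0$. The cycles do not depend on $\gamma$, and they can be chosen so that all the expansions hold on a sector around any given half-line. \qed
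\end{theorem}

\end{document}
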